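\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Beurling--Fourier algebras as operator algebras]{A short proof that some Beurling--Fourier algebras on compact groups are operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group. Ghandehari, Lee, Samei and Spronk found conditions under which a weighted Fourier algebra on $G$ is, or is not, completely isomorphic to an operator algebra. We give a short proof of their two main theorems. The positive and the negative results both start from one inequality for block matrices, and the estimate of Collins, Lee and \'Sniady needed for dimension weights is obtained by doubling highest weights. The negative results are proved on $G$ itself rather than on a maximal torus. As a consequence, the exponent $\frac12\dim G$ for polynomial weights is optimal for every $G$.
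\end{abstract}

\maketitle

\section{Introduction}

The group algebra $\ell^1(\mathbb{Z})$ is not isomorphic to an operator algebra, that is, to a closed subalgebra of some $B(H)$. A weight can change this. Varopoulos \cite{Var} showed that $\ell^1(\mathbb{Z},(1+\abs{x})^\alpha)$ is isomorphic to a quotient of a uniform algebra, and hence to an operator algebra, when $\alpha>\frac12$.

The analogues of these algebras for a compact group $G$ are the Beurling--Fourier algebras of \cite{LS,LST}. Write $d_\pi$ for the dimension of $\pi\in\widehat G$, and $\nu\subset\rho$ if $\nu$ is an irreducible component of $\rho$. A \emph{weight} is a function $\om:\widehat G\to[1,\infty)$ with $\om(\nu)\le\om(\pi)\om(\sigma)$ whenever $\nu\subset\pi\otimes\sigma$. The space
$$A(G,\om)=\Big\{u\in C(G):\norm{u}=\sum_{\pi\in\widehat G}d_\pi\,\om(\pi)\norm{\widehat u(\pi)}_1<\infty\Big\}$$
is then a Banach algebra under pointwise multiplication, and an operator space in a natural way (see Section \ref{sec-norms}).

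Suppose that $G$ is a connected Lie group of dimension $d(G)$, and let $S$ be a finite generating set of $\widehat G$. The length $\tau_S(\pi)$ is the least $k\ge0$ such that $\pi$ occurs in a tensor product of $k$ members of $S$. The \emph{polynomial}, \emph{exponential} and \emph{dimension} weights of order $\alpha\ge0$ are
$$\om_S^\alpha(\pi)=(1+\tau_S(\pi))^\alpha,\qquad \gamma_\alpha(\pi)=e^{\tau_S(\pi)^\alpha}\ \ (\alpha\le1),\qquad \om_\alpha(\pi)=d_\pi^\alpha.$$

Ghandehari, Lee, Samei and Spronk \cite{GLSS} studied when the resulting algebras are completely isomorphic to operator algebras. For their positive results they developed a theory of non-commutative Littlewood multipliers into the extended Haagerup tensor product. Exponential weights required a further comparison with polynomial ones, and dimension weights required a theorem of Collins, Lee and \'Sniady \cite{CLS}, proved with Gelfand--Tsetlin patterns and the plactic monoid. For their negative results they restricted the weights to a maximal torus of $SU(n)$ by means of Young tableaux, and treated the torus with Schur multipliers and Rudin--Shapiro polynomials.

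We prove the following two theorems without these tools.

\begin{thm}\label{thm-main}
Let $G$ be a non-trivial compact connected Lie group. Then $A(G,\om_S^\alpha)$ is completely isomorphic to an operator algebra if and only if $\alpha>\frac{d(G)}2$. The algebra $A(G,\gamma_\alpha)$ is completely isomorphic to an operator algebra whenever $0<\alpha<1$.
\end{thm}

\begin{thm}\label{thm-dim}
Let $n\ge2$. Then $A(SU(n),\om_\alpha)$ is completely isomorphic to an operator algebra if $\alpha>\frac{n^2-1}2$, and it is not if $\alpha\le1+\frac1n$.
\end{thm}

These contain Theorems 1.1 and 1.2 of \cite{GLSS}. The positive statements are the same as there. The negative statements there are for $G=SU(n)$, with $\alpha\le\frac{n-1}2$ for polynomial weights and $\alpha\le\frac12$ for dimension weights, and the optimality of $\frac{d(G)}2$ is established only for tori. Theorem \ref{thm-dim} is sharp for $n=2$ but still leaves a gap for $n\ge3$. Apart from textbook material on operator spaces and compact groups, the only result we quote is Blecher's characterization of operator algebras \cite{B95}, which is also the starting point of \cite{GLSS}.

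Several ideas in the proof come from earlier work. The positive direction keeps the Littlewood splitting into a row part and a column part used in \cite{GLSS}, and Proposition \ref{prop-littlewood} is a direct finite-dimensional substitute for the multiplier theory of that paper. Related sufficient conditions appear in \cite{LSS}. In the negative direction we test the multiplication on an analogue of the Hankel matrices of \cite{GLSS}, where the idea is credited to Ricard, and we average over unitary matrices as in \cite{Hel,FR}. The closest argument that we know is due to Lee and Youn \cite{LY}. They used Helgason's theorem to obtain the sharp exponent $\frac{d(G)}2$ for a different family, the deformed convolution algebras. For dimension weights we use the well-known semigroup property of tensor product decompositions, which \cite{Zel} attributes to Brion and Knop. We have not found the necessary condition of Theorem \ref{thm-nec} or the doubling argument of Proposition \ref{prop-dim} in the literature.

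Section \ref{sec-matrix} contains the matrix estimates. Section \ref{sec-BF} describes the matrix norms of $A(G,\om)$ and proves the facts that we need about highest weights. In Section \ref{sec-OP} we obtain one sufficient and one necessary condition, valid for all compact groups, and apply them to the three families of weights.

\section{Some estimates for block matrices}\label{sec-matrix}

\subsection{Preliminaries on operator spaces and operator algebras}

We use Blecher's theorem in its matrix form (\cite{B95}, \cite[Theorem 5.2.1]{BLM}).

\begin{thm}[Blecher]\label{thm-blecher}
Let $\A$ be a Banach algebra which is also an operator space. Then $\A$ is completely isomorphic to an operator algebra if and only if there is a constant $K$ such that
\begin{equation}\label{eq-blecher}
\norm{UV}\le K\norm{U}\norm{V}\qquad(U,V\in M_n(\A),\ n\ge1).
\end{equation}
\end{thm}

By adding zero entries, \eqref{eq-blecher} extends to rectangular matrices.

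In a $C^*$-algebra $\mathcal{C}$, the row with entries $a_k$ has norm $\norm{\sum a_ka_k^*}^{1/2}$ and the column with these entries has norm $\norm{\sum a_k^*a_k}^{1/2}$. If $x=\sum_{i,j=1}^dx_{ij}\otimes e_{ij}\in\mathcal{C}\otimes M_d$, then
\begin{equation}\label{eq-block}
\Big\Vert\sum_{i,j}x_{ij}x_{ij}^*\Big\Vert\le d\norm{x}^2\qquad\text{and}\qquad\Big\Vert\sum_{i,j}x_{ij}^*x_{ij}\Big\Vert\le d\norm{x}^2,
\end{equation}
because the two sums are the sums of the $d$ diagonal entries of $xx^*$ and of $x^*x$.

\subsection{A Littlewood type estimate}

Let $\B=\bigoplus_{\pi\in F}M_{d_\pi}$ be a finite direct sum of matrix algebras, with matrix units $e^\pi_{ij}$. An element $Y$ of $M_m\otimes\B\otimes\B$ is a direct sum of blocks $Y_{\pi\sigma}\in M_m\otimes M_{d_\pi}\otimes M_{d_\sigma}$.

\begin{prop}\label{prop-littlewood}
Let $\varphi,\psi:\B\to M_n$ be complete contractions, and define
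$$\Phi:M_m\otimes\B\otimes\B\to M_m\otimes M_n,\qquad c\otimes a\otimes b\mapsto c\otimes\varphi(a)\psi(b).$$
If $w:F\to[0,\infty)$ and $\norm{Y_{\pi\sigma}}\le\max\{w(\pi),w(\sigma)\}$ for all $\pi,\sigma\in F$, then
$$\norm{\Phi(Y)}\le2L,\qquad\text{where }L^2=\sum_{\pi\in F}d_\pi^2\,w(\pi)^2.$$
\end{prop}

\begin{proof}
Write $Y=Y'+Y''$, where $Y'$ consists of the blocks with $w(\pi)\le w(\sigma)$. Expand $Y'=\sum_{\sigma,i,j}y^\sigma_{ij}\otimes e^\sigma_{ij}$ with $y^\sigma_{ij}\in M_m\otimes\B$. For each $\sigma$ the matrix $[y^\sigma_{ij}]$ is the direct sum over $\pi$ of the blocks $Y'_{\pi\sigma}$, so its norm is at most $w(\sigma)$. Now
$$\Phi(Y')=\sum_{\sigma,i,j}(\id\otimes\varphi)\big(d_\sigma^{1/2}y^\sigma_{ij}\big)\cdot\big(1\otimes\psi(d_\sigma^{-1/2}e^\sigma_{ij})\big)$$
is the product of a row and a column. By \eqref{eq-block} the row with entries $d_\sigma^{1/2}y^\sigma_{ij}$ has norm at most $L$, and the column with entries $d_\sigma^{-1/2}e^\sigma_{ij}$ has norm at most $1$. Complete contractions do not increase these norms, so $\norm{\Phi(Y')}\le L$.

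For $Y''$, expand in the matrix units of the first copy of $\B$ instead. The matrix units then form the row and their coefficients form the column, and the same estimate gives $\norm{\Phi(Y'')}\le L$.
\end{proof}

\subsection{Traces of random unitary matrices}

The following version of Khintchine's inequality is classical (see \cite{Hel,FR}).

\begin{lem}\label{lem-khintchine}
Let $X_k\in U(d_k)$ be finitely many independent Haar distributed unitary matrices, and let $b_k\in\mathbb{C}$. Then
$$\E\Big\vert\sum_kb_k\Tr X_k\Big\vert\ge\frac1{\sqrt2}\Big(\sum_k\abs{b_k}^2\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Put $t_k=\Tr X_k$ and $t=\sum b_kt_k$. The standard representation of $U(d_k)$ is irreducible, and its tensor square is the sum of at most two inequivalent irreducible representations. Hence $\E\abs{t_k}^2=1$ and $\E\abs{t_k}^4\le2$. The $t_k$ are independent and their laws are rotation invariant, so $\E\abs{t}^2=\sum\abs{b_k}^2$ and
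$$\E\abs{t}^4=2\sum_{k\ne l}\abs{b_k}^2\abs{b_l}^2+\sum_k\abs{b_k}^4\,\E\abs{t_k}^4\le2\big(\E\abs{t}^2\big)^2.$$
The claim follows from H\"older's inequality $(\E\abs{t}^2)^3\le(\E\abs{t})^2\,\E\abs{t}^4$.
\end{proof}

\section{Beurling--Fourier algebras on compact groups}\label{sec-BF}

\subsection{The matrix norms}\label{sec-norms}

Let $G$ be a compact group with normalized Haar measure. We regard each $\pi\in\widehat G$ as a unitary matrix of functions $\pi_{ij}$, with character $\chi_\pi$. Every $u\in A(G,\om)$ can be written as $u=\sum_\pi\Tr(u_\pi\pi(\cdot))$, and then $\norm{u}=\sum_\pi\om(\pi)\norm{u_\pi}_1$. The finite sums, called trigonometric polynomials, are dense. The pairing
$$\la u,X\ra=\sum_\pi\om(\pi)\Tr(u_\pi X_\pi),\qquad X\in VN(G)=\ell^\infty\text{-}\bigoplus_{\pi\in\widehat G}M_{d_\pi},$$
identifies $A(G,\om)$ with the predual of $VN(G)$, and this defines its operator space structure.

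Explicitly, for $U\in M_{p,q}(A(G,\om))$ and $X\in M_m(VN(G))$, let $\la U,X\ra\in M_m\otimes M_{p,q}$ be the matrix obtained by pairing every entry of $U$ with every entry of $X$. Then $\norm{U}$ is the supremum of $\norm{\la U,X\ra}$ over all $m$ and all $X$ with $\norm{X}\le1$. In other words, it is the completely bounded norm of $\la U,\cdot\ra:VN(G)\to M_{p,q}$. Some conventions for the pairing produce the opposite operator space. This does not affect \eqref{eq-blecher}, since $(UV)^t=V^tU^t$ over a commutative algebra.

For $\pi\in\widehat G$ we have $\la\pi,X\ra=\om(\pi)X_\pi$. Decomposing $\pi\otimes\sigma$ into irreducible components therefore gives
\begin{equation}\label{eq-rep}
\norm{\la\pi\otimes\sigma,X\ra}\le\norm{X}\max_{\nu\subset\pi\otimes\sigma}\om(\nu).
\end{equation}

\subsection{Lengths and dimensions for compact connected Lie groups}

Let $G$ be a non-trivial compact connected Lie group of rank $r$ with $N$ positive roots, so that $d(G)=r+2N$. We refer to \cite{Kna} for highest weight theory. The irreducible representations $\pi_\lambda$ are indexed by the set $P^+$ of points of a lattice of rank $r$ which lie in the closed Weyl chamber. We fix a Weyl invariant scalar product $\lambda\cdot\mu$, with norm $\abs{\lambda}$.

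If $v_\lambda$ and $v_\mu$ are highest weight vectors of $\pi_\lambda$ and $\pi_\mu$, then $v_\lambda\otimes v_\mu$ generates a copy of $\pi_{\lambda+\mu}$, the \emph{Cartan component}. It has multiplicity one in $\pi_\lambda\otimes\pi_\mu$. With $\delta$ the half sum of the positive roots, Weyl's dimension formula reads
\begin{equation}\label{eq-weyl}
d_\lambda=\prod_{\beta>0}\Big(1+\frac{\lambda\cdot\beta}{\delta\cdot\beta}\Big).
\end{equation}

The next lemma is standard (compare \cite[Section 5]{LST} and \cite[Lemma 5.6.7]{Wal}), and we include its proof for completeness.

\begin{lem}\label{lem-count}
\begin{enumerate}
\item The ratio of $1+\tau_S(\pi_\lambda)$ to $1+\abs{\lambda}$ is bounded above and below by positive constants.
\item We have $d_\lambda\le C(1+\abs{\lambda})^N$ for a constant $C$, and $\sum_{\lambda\in P^+}d_\lambda^2(1+\abs{\lambda})^{-2\alpha}$ converges if and only if $\alpha>\frac{d(G)}2$.
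\end{enumerate}
\end{lem}

\begin{proof}
(1) All weights of $\pi_\mu$ have norm at most $\abs{\mu}$, and weights add in tensor products. Hence
\begin{equation}\label{eq-length}
\abs{\lambda}\le\tau_S(\pi_\lambda)\max_{\pi_\mu\in S}\abs{\mu}.
\end{equation}
Conversely, let $\mu_1,\dots,\mu_p\in P^+$ consist of positive multiples of the fundamental weights, a basis of the subspace orthogonal to the roots, and the negatives of that basis. Every $\lambda\in P^+$ is of the form $\sum t_i\mu_i$ with $0\le t_i\le C\abs{\lambda}$, and $\lambda-\sum\lfloor t_i\rfloor\mu_i$ lies in a fixed finite subset of $P^+$. Taking Cartan components, we get $\tau_S(\pi_\lambda)\le C'(1+\abs{\lambda})$.

(2) The upper bound is clear from \eqref{eq-weyl}. There is a matching lower bound on the cone $\{\lambda:\lambda\cdot\beta\ge\varepsilon\abs{\lambda}\text{ for all }\beta>0\}$, which has non-empty interior for small $\varepsilon>0$. So the series converges exactly when $2\alpha-2N>r$.
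\end{proof}

\subsection{Tensor products for simple groups}

This subsection is needed only for Theorem \ref{thm-dim}. Let $\Sigma$ be the set of triples $(\lambda,\mu,\nu)$ in $P^+$ with $\pi_\nu\subset\pi_\lambda\otimes\pi_\mu$. We recall the usual proof of the semigroup property.

\begin{lem}\label{lem-semigroup}
The set $\Sigma$ is closed under addition.
\end{lem}

\begin{proof}
Send a vector $z$ in the space of $\pi_\lambda\otimes\pi_\mu$ to the function
$$(g,h)\mapsto\big(z\mid\pi_\lambda(g)v_\lambda\otimes\pi_\mu(h)v_\mu\big)$$
on $G\times G$. This map is injective, and it realizes $\pi_\lambda\otimes\pi_\mu$ on a space $R_{\lambda,\mu}$ of real analytic functions on which $G$ acts by diagonal left translation. The description of the Cartan component shows that $R_{\lambda,\mu}R_{\lambda',\mu'}\subset R_{\lambda+\lambda',\mu+\mu'}$.

Let $f\in R_{\lambda,\mu}$ and $f'\in R_{\lambda',\mu'}$ be highest weight vectors of weights $\nu$ and $\nu'$. Then $ff'\ne0$, because $G\times G$ is connected. This product has weight $\nu+\nu'$, and by Leibniz's rule it is annihilated by the positive root vectors. Thus $(\lambda+\lambda',\mu+\mu',\nu+\nu')\in\Sigma$.
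\end{proof}

Now let $G$ be simple and simply connected, with fundamental weights $\varpi_1,\dots,\varpi_r$. For $\lambda=\sum a_i\varpi_i\in P^+$ put $\norm{\lambda}_\infty=\max a_i$. For $SU(n)$ the following estimate is, up to the value of the constant, \cite[Corollary 1.2]{CLS}.

\begin{prop}\label{prop-dim}
If $(\lambda,\mu,\nu)\in\Sigma$ and $k=\min\{\norm{\lambda}_\infty,\norm{\mu}_\infty\}$, then
$$\frac{d_\nu}{d_\lambda d_\mu}\le\frac{4^N}{k+1}.$$
\end{prop}

\begin{proof}
Choose $i$ and $j$ such that $\lambda-k\varpi_i$ and $\mu-k\varpi_j$ lie in $P^+$. The highest root has a positive scalar product with every fundamental weight, so \eqref{eq-weyl} gives $d_{\varpi_i+\varpi_j}<d_{\varpi_i}d_{\varpi_j}$. Hence $(\varpi_i,\varpi_j,\kappa)\in\Sigma$ for some $\kappa\ne\varpi_i+\varpi_j$. The $k+1$ weights
$$\nu_t=t\kappa+(\lambda-t\varpi_i)+(\mu-t\varpi_j),\qquad t=0,1,\dots,k,$$
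are dominant and distinct. Adding $t$ copies of $(\varpi_i,\varpi_j,\kappa)$ to the triple given by the Cartan component of $\pi_{\lambda-t\varpi_i}\otimes\pi_{\mu-t\varpi_j}$, we see from Lemma \ref{lem-semigroup} that $(\lambda,\mu,\nu_t)\in\Sigma$. Adding $(\lambda,\mu,\nu)$, we get $(2\lambda,2\mu,\nu+\nu_t)\in\Sigma$. By \eqref{eq-weyl} we have $d_{\nu+\nu_t}\ge d_\nu$ and $d_{2\lambda}\le2^Nd_\lambda$. Therefore
\[(k+1)d_\nu\le\sum_{t=0}^kd_{\nu+\nu_t}\le d_{2\lambda}d_{2\mu}\le4^Nd_\lambda d_\mu.\qedhere\]
\end{proof}

\section{Beurling--Fourier algebras which are operator algebras}\label{sec-OP}

\subsection{The general case of compact groups}

In this subsection $G$ is any compact group and $\om$ is any weight on $\widehat G$.

\begin{thm}\label{thm-suff}
Suppose that $w:\widehat G\to[0,\infty)$ satisfies $L^2=\sum_\pi d_\pi^2\,w(\pi)^2<\infty$ and
\begin{equation}\label{eq-w}
\frac{\om(\nu)}{\om(\pi)\om(\sigma)}\le\max\{w(\pi),w(\sigma)\}\qquad(\nu\subset\pi\otimes\sigma).
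\end{equation}
Then $A(G,\om)$ is completely isomorphic to an operator algebra.
\end{thm}

\begin{proof}
We verify \eqref{eq-blecher} with $K=2L$. By density and homogeneity we may assume that $U,V\in M_n(A(G,\om))$ have norm at most $1$ and that their entries involve only a finite set $F\subset\widehat G$. The maps $\varphi=\la U,\cdot\ra$ and $\psi=\la V,\cdot\ra$ are complete contractions on $\B=\bigoplus_{\pi\in F}M_{d_\pi}$, and
$$U=\sum_{\pi,i,j}\frac{\pi_{ij}}{\om(\pi)}\,\varphi(e^\pi_{ij}),\qquad V=\sum_{\sigma,k,l}\frac{\sigma_{kl}}{\om(\sigma)}\,\psi(e^\sigma_{kl}).$$
The products $\pi_{ij}\sigma_{kl}$ are the entries of $\pi\otimes\sigma$. So for a contraction $X\in M_m(VN(G))$ we have, with $\Phi$ as in Proposition \ref{prop-littlewood},
$$\la UV,X\ra=\Phi(Y),\qquad\text{where }Y_{\pi\sigma}=\frac{\la\pi\otimes\sigma,X\ra}{\om(\pi)\om(\sigma)}.$$
By \eqref{eq-rep} and \eqref{eq-w} that proposition applies, and it gives $\norm{\la UV,X\ra}\le2L$.
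\end{proof}

For the necessary condition we work in the algebra $\mathcal{Z}$ of finite linear combinations of characters, with the norm
$$\abs{\xi}_\om=\Big(\sum_\pi\abs{a_\pi}^2\om(\pi)^2\Big)^{1/2},\qquad\xi=\sum_\pi a_\pi\chi_\pi.$$

\begin{thm}\label{thm-nec}
Suppose that $A(G,\om)$ is completely isomorphic to an operator algebra, and let $K$ be as in \eqref{eq-blecher}. Then
\begin{equation}\label{eq-sobolev}
\abs{\xi\eta}_\om\le\sqrt2K\abs{\xi}_\om\abs{\eta}_\om\qquad(\xi,\eta\in\mathcal{Z})
\end{equation}
and
\begin{equation}\label{eq-nec}
\sum_{\pi\in\widehat G}\frac{d_\pi^2}{\om(\pi)^2}\le2K^2.
\end{equation}
\end{thm}

\begin{proof}
Let $\xi=\sum a_\pi\chi_\pi$ and $\eta$ be in $\mathcal{Z}$. For $k=(\pi,i,j)$ put $u_k=a_\pi d_\pi^{-1/2}\pi_{ij}$ and $\phi_k=d_\pi^{1/2}\pi_{ji}$, and define $v_k$ from $\eta$ as $u_k$ is defined from $\xi$. The $\phi_k$ are orthonormal in $L^2(G)$, and
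$$\xi(sx)=\sum_ku_k(s)\phi_k(x),\qquad\eta(sx)=\sum_lv_l(s)\phi_l(x),$$
where the indices run over a finite set. For $X\in M_m(VN(G))$ we have $\la u_k,X\ra=a_\pi\om(\pi)d_\pi^{-1/2}(X_\pi)_{ij}$. Hence \eqref{eq-block} shows that the row $U=[u_k]$ has norm at most $\abs{\xi}_\om$, and likewise that the column $V=[v_l]$ has norm at most $\abs{\eta}_\om$.

Let $f\in L^\infty(G)$ with $\norm{f}_\infty\le1$. By the Cauchy--Schwarz inequality the scalar matrix $Z=[\int_Gf\phi_k\phi_l]$ is a contraction. So by \eqref{eq-blecher} the function
$$g(s)=(UZV)(s)=\int_Gf(x)\,(\xi\eta)(sx)\,dx$$
has norm at most $K\abs{\xi}_\om\abs{\eta}_\om$ in $A(G,\om)$. Write $\xi\eta=\sum c_\pi\chi_\pi$, so that $g_\pi=c_\pi\int_Gf(x)\pi(x)\,dx$. Pairing $g$ with a unitary $X\in VN(G)$ and taking the supremum over $f$, we obtain
$$\int_G\Big\vert\sum_\pi c_\pi\om(\pi)\Tr\big(\pi(x)X_\pi\big)\Big\vert\,dx\le K\abs{\xi}_\om\abs{\eta}_\om.$$
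Now average over independent Haar distributed $X_\pi\in U(d_\pi)$. For each fixed $x$ the matrices $\pi(x)X_\pi$ are again independent and Haar distributed, so Lemma \ref{lem-khintchine} gives \eqref{eq-sobolev}.

To deduce \eqref{eq-nec} we use a spectral radius argument. Since $\om\ge1$, we have for every integer $p\ge1$
$$\norm{\xi}_{L^{2p}}^p=\norm{\xi^p}_{L^2}\le\abs{\xi^p}_\om\le(\sqrt2K)^{p-1}\abs{\xi}_\om^p.$$
Taking $p$-th roots and letting $p\to\infty$ gives $\abs{\xi(e)}\le\norm{\xi}_\infty\le\sqrt2K\abs{\xi}_\om$. For a finite set $F\subset\widehat G$ choose $\xi=\sum_{\pi\in F}d_\pi\om(\pi)^{-2}\chi_\pi$. Then $\xi(e)$ and $\abs{\xi}_\om^2$ both equal $\sum_{\pi\in F}d_\pi^2\om(\pi)^{-2}$, so this sum is at most $2K^2$.
\end{proof}

\subsection{The case of polynomial and exponential weights}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\nu\subset\pi\otimes\sigma$, and put $a=\tau_S(\pi)$ and $b=\tau_S(\sigma)$. Then $\tau_S(\nu)\le a+b$. In checking \eqref{eq-w} we may assume by symmetry that $a\ge b$.

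Since $1+a+b\le2(1+a)$, the weight $\om_S^\alpha$ satisfies \eqref{eq-w} with $w=2^\alpha/\om_S^\alpha$. Theorems \ref{thm-suff} and \ref{thm-nec} therefore show that $A(G,\om_S^\alpha)$ is completely isomorphic to an operator algebra if and only if
$$\sum_{\pi\in\widehat G}\frac{d_\pi^2}{(1+\tau_S(\pi))^{2\alpha}}<\infty.$$
By Lemma \ref{lem-count} this means that $\alpha>\frac{d(G)}2$.

Let $0<\alpha<1$. By concavity,
$$(a+b)^\alpha\le a^\alpha+\alpha a^{\alpha-1}b\le a^\alpha+\alpha b^\alpha$$
when $b>0$, and the outer inequality is trivial when $b=0$. So $\gamma_\alpha$ satisfies \eqref{eq-w} with $w=e^{-(1-\alpha)\tau_S^\alpha}$. This function decays faster than every power of $1+\tau_S$, so $\sum d_\pi^2w(\pi)^2<\infty$ by Lemma \ref{lem-count}, and Theorem \ref{thm-suff} applies.
\end{proof}

\begin{rem}
The range $0<\alpha<1$ is also optimal for every non-trivial $G$. For $\alpha=0$ this follows from \eqref{eq-nec}. For $\alpha=1$, choose $\pi_\mu\in S$ with $\abs{\mu}$ maximal. By \eqref{eq-length} we have $\tau_S(\pi_{k\mu})=k$, so $\xi=\sum_{k=1}^Me^{-k}\chi_{\pi_{k\mu}}$ satisfies $\abs{\xi}_{\gamma_1}^2=M$. Counting Cartan components, the coefficient of $\chi_{\pi_{l\mu}}$ in $\xi^2$ is at least $(l-1)e^{-l}$ for $2\le l\le M+1$. Thus $\abs{\xi^2}_{\gamma_1}^2\ge M^3/3$, and \eqref{eq-sobolev} fails for large $M$. In \cite{GLSS} the case $\alpha=1$ was settled for non-simple groups and for $SU(n)$.
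\end{rem}

\subsection{The case of dimension weights}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Let $G=SU(n)$, so that $d(G)=n^2-1$ and $2N=n(n-1)$. By Proposition \ref{prop-dim}, the weight $\om_\alpha$ satisfies \eqref{eq-w} with
$$w(\pi_\lambda)=4^{N\alpha}(1+\norm{\lambda}_\infty)^{-\alpha}.$$
As $\norm{\lambda}_\infty$ is comparable to $\abs{\lambda}$, Lemma \ref{lem-count} and Theorem \ref{thm-suff} give the positive statement for $\alpha>\frac{d(G)}2$.

In the other direction, Lemma \ref{lem-count} gives
$$\sum_{\lambda\in P^+}\frac{d_\lambda^2}{\om_\alpha(\pi_\lambda)^2}\ge C^{-2\alpha}\sum_{\lambda\in P^+}\frac{d_\lambda^2}{(1+\abs{\lambda})^{2N\alpha}}=\infty$$
whenever $\alpha\le\frac{d(G)}{2N}=1+\frac1n$. The negative statement now follows from Theorem \ref{thm-nec}.
\end{proof}

\begin{rem}
The same proof applies to every simply connected compact simple Lie group $G$. It shows that $A(G,\om_\alpha)$ is completely isomorphic to an operator algebra for $\alpha>\frac{d(G)}2$, and is not for $\alpha\le\frac{d(G)}{2N}$.
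\end{rem}

\end{document}
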